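\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TF}{\operatorname{TF}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Exp}{\operatorname{Exp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\st}{\mathsf t}
\newcommand{\sx}{\mathsf x}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

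\title[Fluctuation of the width of the geodesic watermelon]{The width of the geodesic watermelon\\ fluctuates on the scale $k^{-1/6}n^{2/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In exponential last passage percolation, the $k$-geodesic watermelon is the heaviest family of $k$ disjoint upright paths in an $n\times n$ square. Basu, Ganguly, Hammond and Hegde showed that its greatest distance from the diagonal has order $k^{1/3}n^{2/3}$. We find the scale on which this distance fluctuates. For all $1\le k\le n$, it differs from an explicit function of $n$ and $k$ by $O(k^{-1/6}n^{2/3})$, with Gaussian tail bounds on that scale. When $k$ is large and $k/n$ is bounded away from one, we prove a matching lower bound on the upper tail, so that the variance has order exactly $k^{-1/3}n^{4/3}$. The proof plants a heavy path beside the watermelon and tests whether the two meet, by comparing the weight of the path with rank one perturbations of the Laguerre unitary ensemble.
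\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Attach to each $z\in\Z^2$ an independent exponential weight $\xi_z$ of mean one, and let $\ell(\gamma)$ be the sum of the weights on an upright path $\gamma$. This is exponential last passage percolation (LPP). The heaviest path from $(1,1)$ to $(n,n)$, called the geodesic, has weight $4n+O(n^{1/3})$ \cite{Joh} and wanders a distance of order $n^{2/3}$ from the diagonal \cite{BCS}.

Its weight is the first row of the Robinson--Schensted--Knuth (RSK) shape of the array. The later rows correspond, by Greene's theorem, to families of paths. For $1\le k\le n$, let $X^k$ be the greatest total weight of $k$ disjoint upright paths in $\square=\llbracket1,n\rrbracket^2$. The vertex set $\Gamma^k$ of an optimal family is almost surely unique, and is called the \emph{$k$-geodesic watermelon}. Let $\TF(n,k)$ be the greatest Euclidean distance from a vertex of $\Gamma^k$ to the diagonal.

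Basu, Ganguly, Hammond and Hegde \cite[Theorem 1]{BGHH} found the order of this distance. For $k$ up to a small multiple of $n$ and a large constant $L$, they proved that
\begin{equation}\label{e.old}
\P\big(\TF(n,k)>Lk^{1/3}n^{2/3}\big)\le Ce^{-ck},\qquad
\P\big(\TF(n,k)<L^{-1}k^{1/3}n^{2/3}\big)\le Ce^{-ck^2}.
\end{equation}
These bounds place $\TF(n,k)$ in a window as wide as the watermelon itself. A heuristic suggests that the true window is far narrower. An arc of length $n$ and height $k^{1/3}n^{2/3}$ has curvature of order $k^{1/3}n^{-4/3}$, so over a length $T$ it leaves its tangent by about $k^{1/3}n^{-4/3}T^2$. A geodesic of that length wanders by $T^{2/3}$. The two effects balance when both equal $k^{-1/6}n^{2/3}$. Our main result shows that this is the correct scale and locates the window.

\begin{maintheorem}\label{t.main}
For $1\le k\le n$, let $\varphi\in(0,\pi]$ solve $\varphi-\sin\varphi=\pi k/n$, and set
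\[
S=\frac n\pi(\varphi+\sin\varphi),\qquad \delta=k^{-1/6}n^{2/3}.
\]
\begin{enumerate}
\item \emph{Concentration:} There are absolute constants $C,c>0$ such that, for all $1\le k\le n$ and $s\ge0$,
\[
\P\Big(\big|\TF(n,k)-S/\sqrt2\big|>s\delta\Big)\le Ce^{-cs^2}.
\]
\item \emph{Optimality:} For each $\varepsilon>0$ there are $C,c,k_0>0$ such that, for $k_0\le k\le(1-\varepsilon)n$,
\[
\P\Big(\TF(n,k)-S/\sqrt2>s\delta\Big)\ge ce^{-Cs^2}\qquad\text{for }0\le s\le c\sqrt k,
\]
and $c\,k^{-1/3}n^{4/3}\le\Var\big(\TF(n,k)\big)\le C\,k^{-1/3}n^{4/3}$.
\end{enumerate}
\end{maintheorem}

Thus adding paths makes the watermelon wider but its width less random. When $k$ is proportional to $n$, the fluctuation has order $n^{1/2}$. When $k=o(n)$, the centre $S/\sqrt2$ is asymptotic to $\sqrt2\,(6/\pi^2)^{1/3}k^{1/3}n^{2/3}$. Taking $s$ to be a small multiple of $\sqrt k$ shows that the first bound in \eqref{e.old} holds for any fixed relative excess over $S/\sqrt2$, and that its exponent $k$ is sharp. Some restriction on $k/n$ is needed in part (2), since $\TF(n,n)$ is deterministic.

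\begin{remark}
We treat exponential weights only, whereas \cite{BGHH} also covers geometric weights and, conditionally, general ones. We do not obtain a limit law. We also do not expect our bound on the \emph{lower} tail to be sharp. Its true order is plausibly $e^{-cs^4}$, and the second bound in \eqref{e.old} remains stronger than ours in the range where it applies.
\end{remark}

Several works have studied watermelons since \cite{BGHH}. Ganguly and Hegde \cite{GH} used them to derive optimal tail exponents for the geodesic weight. Dauvergne and Zhang \cite{DZ} constructed their scaling limit for fixed $k$. Dauvergne and Syed \cite[Theorem 1.6]{DS} proved one-sided bounds of order $k^{1/3}$ on the width of that limit. For the Poissonian analogue with macroscopically many paths, Sj\"ostrand \cite{Sjo} obtained a variational problem for the limit surface. None of these results concerns the scale on which the width fluctuates.

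Our proof borrows several ideas. Locating the edge of a path ensemble by means of one extra path is the tangent method of Colomo and Sportiello \cite{CS}, made rigorous for the ice model by Aggarwal \cite{Agg}; a probabilistic version for the six-vertex model appears in \cite{Arc}. The quantities $Y_j$ below correspond to the terms in the down-the-middle decomposition of \cite{DS}, which has a precursor in \cite{NY}. Our change of measure is the one behind Rains' identity \cite{Rai}, in the probabilistic form found by Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. The eigenvalue estimates in the appendix follow the method of Bourgade, Mody and Pain \cite{BMP}.

\section{Probing the watermelon}\label{s.probe}

By \cite[Proposition 2.2]{BGHH}, we may regard $\Gamma^j$ as the heaviest family of disjoint paths that start at $(1,i)$ and end at $(n,n+1-i)$ for $i\in\llbracket1,j\rrbracket$, paired in planar order. We set $\Gamma^0=\emptyset$ and $X^0=0$, and write $\Gamma=\Gamma^k$.

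Given $a,a'\in[1/4,3/4]$, adjoin to $\square$ the \emph{row} $\llbracket1,n\rrbracket\times\{0\}$ with $\Exp(a)$ weights and the \emph{column} $\{n+1\}\times\llbracket1,n\rrbracket$ with $\Exp(1-a')$ weights, where the parameter is the rate. These \emph{boundary weights} are new independent variables, distinct from the $\xi_z$ at the same sites. A \emph{probe} is an upright path from $(1,0)$ to $(n+1,n)$ that uses only the row, the square and the column. Its weight is computed with the boundary weights.

Let $X^j_{\rm row}$ and $X^j_{\rm col}$ be the greatest weights of $j$ disjoint paths in the square enlarged by the row alone and by the column alone. Put
\[
Y_j=X^j_{\rm row}+X^j_{\rm col}-X^j-X^{j-1},\qquad Y_{\le k}=\max_{1\le j\le k}Y_j,\qquad Y_{>k}=\max_{k<j\le n}Y_j,
\]
with $\max\emptyset=-\infty$. The joint law of the $Y_j$ is explicit, and the next result ties them to the position of $\Gamma$.

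\begin{proposition}\label{p.probe}
Almost surely, every probe that meets $\Gamma$ has weight at most $Y_{\le k}$, and every probe that avoids $\Gamma$ has weight at most $Y_{>k}$.
\end{proposition}

We use the language of network flows \cite{AMO}. Replace each vertex $z$ by an arc $z^{\rm in}\to z^{\rm out}$ carrying its weight, and add arcs $z^{\rm out}\to(z+e_i)^{\rm in}$ of weight zero. A family $\cF$ of disjoint paths is then an integer flow with unit capacities. Its \emph{residual network} is obtained by reversing the arcs of $\cF$ and negating their weights. Augmenting $\cF$ along a residual cycle preserves its sets of endpoints, and augmenting along a residual path adds one path. In both cases the weight changes by that of the cycle or path. The difference of two families splits into residual paths and cycles. In particular, $\cF$ is heaviest for its endpoints exactly when no residual cycle has positive weight.

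\begin{proof}[Proof of Proposition~\ref{p.probe}]
Since $\Gamma^0=\emptyset$ and $\Gamma^n=\square$, it suffices to show that a probe $\gamma$ which avoids $\Gamma^{j-1}$ and contains a vertex $z\in\Gamma^j$ has $\ell(\gamma)\le Y_j$.

Work in the residual network of $\Gamma^{j-1}$. The difference $\Gamma^j-\Gamma^{j-1}$ splits into one path $\alpha$ and some cycles. As both families are optimal, each cycle has weight zero, so almost surely it contains no vertex arc. Hence $\alpha$ has weight $X^j-X^{j-1}$ and passes through $z^{\rm in}$. The probe is also a residual path through $z^{\rm in}$.

Exchange the parts of $\alpha$ and $\gamma$ that follow $z^{\rm in}$. This gives two residual walks, one avoiding the column and the other avoiding the row. Their loops lie in $\square$, so erasing them does not lower the weight. Augmenting $\Gamma^{j-1}$ along each of the two resulting paths gives
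\[
(X^j_{\rm row}-X^{j-1})+(X^j_{\rm col}-X^{j-1})\ge\ell(\gamma)+X^j-X^{j-1}.\qedhere
\]
\end{proof}

\section{Technical ingredients and the plan of the proof}\label{s.tools}

\subsection{Coordinates and scales}
Set
\[
d=(n/k)^{1/3},\qquad q_k=4n\cos^2(\varphi/2),\qquad \chi(q)=\sqrt{q/(4n-q)}.
\]
The substitution $q=4n\cos^2(\phi/2)$ and the relation $\varphi\asymp1/d$ give
\begin{equation}\label{e.scales}
\int_{q_k}^{4n}\frac{dq}{2\pi\chi}=k,\quad \int_0^{q_k}\frac{\chi\,dq}{2\pi}=n-S,\quad S\asymp \frac nd=\sqrt k\,\delta,\quad 4n-q_k\asymp kd,\quad\delta^2=nd.
\end{equation}
For a vertex $z$, let $\st=z_1+z_2-n-1$ and $\sx=z_1-z_2-S$. We call $\st$ time, and ``right'' means larger $\sx$. The model is symmetric under $\st\mapsto-\st$.

To a rate $a$ we associate $p=2a-1$ and the slope $\theta(a)=2p/(1+p^2)$. This is the slope $d\sx/d\st$ of the direction $(a^2,(1-a)^2)$, and $0<d\theta/da\le4$. For $\theta=\theta(a)$, define
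\begin{equation}\label{e.s}
\fs(\theta)=\frac1{2\pi}\int_0^{q_k}\chi\Big(1-\frac{(1-p^2)^2}{(1+p^2)(1+p^2\chi^2)}\Big)dq .
\end{equation}
The lines $\sx=\theta\st+\fs(\theta)$ will act as tangents to the watermelon. The bracket in \eqref{e.s} lies between $p^2\chi^2/(1+p^2\chi^2)$ and $\min\{1,p^2(3+\chi^2)\}$. On $[0,q_k]$ we have $\chi\le Cd$. Also $\int_0^{q_k}\chi^3\le C\delta^2$, with a matching lower bound when $k\le(1-\varepsilon)n$. Hence
\begin{equation}\label{e.sbounds}
0\le\fs(\theta)\le\min\{C\theta^2\delta^2,\,n-S\},\qquad
\fs(\theta)\ge c_\varepsilon\theta^2\delta^2\ \text{ if }k\le(1-\varepsilon)n,\ |\theta|\le 1/d .
\end{equation}

We will fix small absolute constants $\eta\le1/400$, $\eta_1\le\eta/8$ and $m_0\le\eta$, in this order. A \emph{scale} is a number $0<m\le m_0/d$. With it come
\[
\tau=m\delta^2,\qquad r=m^2\delta^2,\qquad N=m^4\delta^2,\qquad h=\eta_1m.
\]
Thus $\tau\le m_0n$, $N\le m_0^4k$ and $r=m\tau=\sqrt N\delta$. We always assume that $N$ exceeds a large constant, since bounds of the form $Ce^{-cN}$ are otherwise trivial. Then $\tau$, $r$ and $m^2\tau$ are large, and we ignore rounding to the lattice.

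A \emph{configuration} at scale $m$ consists of a sign $\varsigma$, a slope $|\bar\theta|\le3m_0/d$, and a vertex $v$ with $v,v+e_1\in\square$ and $\sx(v)\ge-S/2$. It determines the boundary rates through
\[
\theta(a)=\bar\theta-\varsigma m,\qquad\theta(a')=\bar\theta+\varsigma m,
\]
so that $\varsigma(a'-a)\ge m/2\ge4h$. We write $Y_*=Y_{\le k}$ if $\varsigma=+$ and $Y_*=Y_{>k}$ if $\varsigma=-$. The \emph{local coordinates} are $t=\st-\st(v)$ and $x=\sx-\sx(v)-\bar\theta t$. By \eqref{e.scales} and the smallness of $m_0$,
\begin{equation}\label{e.below}
\text{every vertex $z$ with $|t|\le8n$ and $x\ge-50mn$ has $z_1>z_2$.}
\end{equation}

\subsection{Basic tools}
Let $g(z)=(\sqrt{z_1}+\sqrt{z_2})^2$. When paths are concatenated we omit the weight of each initial vertex; the following known estimates hold with either convention. They are uniform over directions bounded away from the axes.
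\begin{itemize}
\item Passage times of duration $T$ have mean $g+O(T^{1/3})$, and $\P(X^1>4n+y)\le C\exp(-c\min\{y^{3/2}n^{-1/2},y\})$ \cite[Theorem 2]{LR}.
\item In a parallelogram of duration $T$ and width $T^{2/3}$, all passage times from the first third to the last third are within $sT^{1/3}$ of their means, except with probability $C\exp(-c\min\{s^{3/2},sT^{1/3}\})$ \cite[Theorem 4.2]{BGZ}.
\item A geodesic of duration $T$ strays by $w$ from its chord with probability at most $Ce^{-cw^3/T^2}$ \cite[Proposition C.9]{BGZ}. The same holds for the first $T$ steps of a semi-infinite geodesic, relative to its asymptotic direction \cite[Section 1.2]{BBB}.
\end{itemize}

Let $\cB(T,w)=\{|t|\le T,\ |x|\le w\}$. Call a path from $z$ to $z'$ \emph{regular} if it stays within $\eta w$ of its chord in the $x$ direction and its weight is within $\eta w^2/T$ of $g(z'-z)$.

\begin{lemma}\label{l.regular}
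For each $\eta\in(0,1)$ there are $C,c,c_\eta>0$ such that the following holds for $w\le c_\eta T$. Except with probability $Ce^{-cw^3/T^2}$, the geodesic from $z$ to $z'$ is regular for all $z,z'\in\cB(T,w)$ with $t(z')-t(z)\ge\eta T$.
\end{lemma}

\begin{proof}
We may assume that $w^3/T^2$ is large. There is a collection of $C(w/T^{2/3})^2$ parallelograms, of duration comparable to $T$ and width comparable to $T^{2/3}$, such that each pair $z,z'$ lies in the first and last thirds of one of them. For the weights, apply the second estimate with $s=cw^2T^{-4/3}$. For the positions, apply the third estimate to the axis of each parallelogram shifted by $\pm\eta w/3$, and use the ordering of geodesics. A union bound finishes the proof.
\end{proof}

Let $\Omega(T,w)$ be the event that, for all such pairs, the heaviest path from $z$ to $z'$ \emph{inside $\cB(T,2w)$} is regular. This event contains the one in Lemma~\ref{l.regular} and depends only on the weights in $\cB(T,2w)$.

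\subsection{First tool: an exponential moment}
Given a configuration, add two further independent sets of boundary weights: rate $1-a+h$ on $\{0\}\times\llbracket1,n\rrbracket$, and rate $a'+h$ on $\llbracket1,n\rrbracket\times\{n+1\}$. Give $(0,0)$ and $(n+1,n+1)$ weight zero. In this bordered square, let $W$ be the passage time from $(0,0)$ to $v$ plus the passage time from $v+e_1$ to $(n+1,n+1)$. We will see that $\E e^{hW}=M$, where
\begin{equation}\label{e.M}
\log M=\int_0^h\Big(\frac{v_1}{a-u}+\frac{v_2}{1-a+u}+\frac{n-v_1}{a'+u}+\frac{n+1-v_2}{1-a'-u}\Big)du .
\end{equation}

\begin{proposition}\label{p.moment}
Suppose that $\varsigma\big(\sx(v)-\theta\st(v)-\fs(\theta)\big)\ge\rho\ge0$ for all $|\theta-\bar\theta|\le2m$. Then
\[
\E e^{hY_*}\le CM\exp\big(-hm\rho+C\sqrt N\big).
\]
\end{proposition}

\subsection{Second tool: a tilted environment}
Tilting by $e^{hW}$ plants a heavy path with a corner at $v$, and leaves the nearby environment regular.

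\begin{proposition}\label{p.tilt}
For each configuration there is a probability measure $\Q$, carrying weights on $\Z^2$, boundary weights, and a bi-infinite upright path $\sigma$ through $v$ and $v+e_1$, with the following properties.
\begin{enumerate}
\item The weights of the bordered square have density $M^{-1}e^{hW}$ with respect to $\P$. The weights on any finite subset of $\Z^2$ have a joint density.
\item Except with probability $Ce^{-cN}$, every vertex of $\sigma$ satisfies $\big|x-\varsigma m|t|\big|\le\eta m(|t|+\tau)$.
\item If $mT\le w\le c_\eta T$, then $\Q(\Omega(T,w)^c)\le Ce^{-cw^3/T^2}$.
\item Suppose that the event in (2) holds and $\tau\le T\le8n$. Replace $\sigma_T=\sigma\cap\{|t|\le T\}$ by a path $\gamma\subset\{x\ge-50mn\}$ that has the same endpoints and meets $\square$. The resulting path agrees in $\square$ with a probe of weight at least $W+\ell(\gamma)-\ell(\sigma_T)$.
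\end{enumerate}
\end{proposition}

\subsection{Third tool: removing the tilt}

\begin{lemma}\label{l.transfer}
Let $R\subset\Z^2$ and $\Delta\ge0$. Let $E$ be an event that is determined by the weights in $\square$ and is non-decreasing in those that lie in $R$. Let $\cG$ be an event with $\Q(\cG)\ge1/2$, on which Proposition~\ref{p.tilt}(2) holds and $\sigma\subset R$. If $W\le Y_*+\Delta$ on $E\cap\cG$, then
\[
\P(E)\le2\,\Q(\cG^c)+2e^{h\Delta}M^{-1}\E e^{hY_*}.
\]
\end{lemma}

\begin{proof}
Let $W^R\le W$ be the greatest weight of a probe through $v$ and $v+e_1$ whose vertices in $\square$ belong to $R$. It is a non-decreasing function of the weights in $R$, the row and the column, and depends on no others. By Proposition~\ref{p.tilt}(4) with $\gamma=\sigma_T$, we have $W^R=W$ on $\cG$. The Harris inequality, applied conditionally on the weights in $\square\setminus R$, gives
\[
\Q(E)\ge M^{-1}\E\big[e^{hW^R}\mathbf 1_E\big]\ge M^{-1}\E\big[e^{hW^R}\big]\P(E)\ge\Q(W^R=W)\,\P(E)\ge\tfrac12\P(E).
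\]
On the other hand, $\Q(E\cap\cG)\le\Q(W\le Y_*+\Delta)\le M^{-1}e^{h\Delta}\E e^{hY_*}$.
\end{proof}

\subsection{Proof outline and organization}
Both $W$ and $Y_*$ fluctuate on a much larger scale than the effect that we wish to detect. These fluctuations cancel in the ratio $\E e^{hY_*}/\E e^{hW}$, which is $e^{-cN}$ once $v$ is at distance of order $r=\sqrt N\delta$ from the tangent lines.

In Section~\ref{s.wide}, the planted path bends away from the diagonal, and a watermelon that is too wide must meet a slight modification of it. In Section~\ref{s.thin}, the path bends towards the diagonal, and a watermelon that is too thin avoids it. In either case Proposition~\ref{p.probe} bounds $W$ in terms of $Y_*$, and Lemma~\ref{l.transfer} applies. Section~\ref{s.rigid} proves the lower bounds. Propositions~\ref{p.moment} and~\ref{p.tilt} are proved in Sections~\ref{s.moment} and~\ref{s.tilt}, and Appendix~\ref{a.LUE} contains the eigenvalue estimates.

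\section{Not too wide: the upper tail}\label{s.wide}

\begin{proposition}\label{p.wide}
There are absolute constants $A\ge1$ and $c_1>0$ such that, for every scale $m$,
\[
\P\big(\Gamma\not\subset\{\sx\le Ar-c_1\st^2/\delta^2\}\big)\le Ce^{-cN}.
\]
\end{proposition}

\begin{proof}
We first show that, for a large constant $A_0$,
\begin{equation}\label{e.quadrant}
\P\Big(\Gamma\text{ meets }\{\sx\ge A_0r\}\cup\{|\st|\ge A_0\tau,\ \sx\ge-r\}\Big)\le Ce^{-cN}.
\end{equation}
By symmetry, it suffices to bound the probability of meeting $D=\{\st\le\st(v),\ \sx\ge\sx(v)\}$, where $(\st(v),\sx(v))$ is $(0,A_0r)$ or $(-A_0\tau,-r)$. We may suppose that $v,v+e_1\in\square$, since otherwise $D$ misses the square. Take $\varsigma=+$ and $\bar\theta=3m$, and put
\[
R=\big\{x\ge m|t|-\eta m(|t|+\tau)\big\},\qquad E=\{\Gamma\cap R\ne\emptyset\}.
\]
Then $D\subset R$. The event $E$ says that the best family avoiding $R$ is not optimal, so it is non-decreasing in the weights in $R$. Let $\cG$ be the intersection of the event in Proposition~\ref{p.tilt}(2) with the events $\Omega(T,3mT)$ for $T=\tau,2\tau,4\tau,\dots$. Then $\Q(\cG^c)\le Ce^{-cN}$, and $\sigma\subset R$ on $\cG$.

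Suppose that $E\cap\cG$ occurs. By \eqref{e.below}, the paths of $\Gamma$ start outside $R$. So $\Gamma$ contains a vertex $u$ on the boundary of $R$. Let $T=2^l\tau$ with $l\ge0$ minimal subject to $\zeta:=|t(u)|/T\le1/2$. Then $T\le8n$, and $\zeta>1/4$ unless $T=\tau$. Let $z^\pm$ be the vertices of $\sigma$ with $t=\pm T$. Up to errors of at most $2\eta mT$, we have $x(z^\pm)=mT$ and $x(u)=\zeta mT$. Let $\gamma$ be the heaviest path in $\cB(T,6mT)$ from $z^-$ to $z^+$ through $u$.

For a vector with local components $t>0$ and $|x|\le Cmt$,
\[
g=t\Big(1+\sqrt{1-(\bar\theta+x/t)^2}\Big)=\Lambda(t,x)-\frac{x^2}{2t}\big(1+O(m)\big),
\]
where $\Lambda$ is linear. Write $\Lambda_0=\Lambda(z^+-z^-)$. We apply $\Omega(T,3mT)$ to the two halves of $\sigma_T$, which meet at $v$, and to the two halves of $\gamma$, which meet at $u$. This gives
\[
\ell(\sigma_T)\le\Lambda_0-(1-C\eta)m^2T,\qquad
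\ell(\gamma)\ge\Lambda_0-\Big(\frac{1-\zeta}{1+\zeta}+C\eta\Big)m^2T,
\]
with $C$ independent of $\eta$. Fix $\eta$ so that $2C\eta\le2/5$. Then $\ell(\gamma)\ge\ell(\sigma_T)$ if $\zeta>1/4$, and $\ell(\gamma)\ge\ell(\sigma_T)-m^2\tau$ in every case. By Proposition~\ref{p.tilt}(4), some probe through $u\in\Gamma$ has weight at least $W-m^2\tau$. Proposition~\ref{p.probe} yields $W\le Y_{\le k}+m^2\tau$.

For $\theta\in[m,5m]$, \eqref{e.sbounds} gives $\sx(v)-\theta\st(v)-\fs(\theta)\ge(A_0-C)r$. Note that $hm^2\tau=hmr=\eta_1N$. By Lemma~\ref{l.transfer} and Proposition~\ref{p.moment},
\[
\P(E)\le Ce^{-cN}+C\exp\big(-\eta_1(A_0-C-1)N+C\sqrt N\big).
\]
This proves \eqref{e.quadrant}.

Now apply \eqref{e.quadrant} at all the scales $2^lm\le m_0/d$. The failure probabilities sum to at most $Ce^{-cN}$. Consider a vertex of $\Gamma$ with $|\st|\ge A_0\tau$, and let $m'$ be the largest of these scales with $A_0m'\delta^2\le|\st|$. Then $\sx<-(m'\delta)^2$. Either $|\st|<2A_0m'\delta^2$, or else $m'>m_0/(2d)$ and $|\st|\le n=\delta^2/d$. In both cases $\sx\le-c_1\st^2/\delta^2$, where $c_1=\frac14\min\{A_0^{-2},m_0^2\}$. A vertex with $|\st|<A_0\tau$ has $\sx<A_0r$ and $c_1\st^2/\delta^2\le r$. So $A=A_0+1$ works.
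\end{proof}

\section{Not too thin: the lower tail}\label{s.thin}

Fix $0<c_2\le c_1/2$ with $45\sqrt{c_2}\le c_\eta$, and set $\kappa=c_2/\delta^2$ and $B=4/c_2+4$. Note that $\kappa n\le c_2\le1$.

\begin{proposition}\label{p.thin}
Let $m$ be a scale, let $|\bar\theta|\le m_0/d$, and let $0\le x_0\le\min_{|\theta-\bar\theta|\le2m}\fs(\theta)$. Then
\[
\P(\Gamma\subset K)\le Ce^{-cN},\qquad\text{where }K=\big\{\sx\le x_0+\bar\theta\st-(B+1)r-\kappa\st^2\big\}.
\]
\end{proposition}

Take $\varsigma=-$ and $(\st(v),\sx(v))=(0,x_0-r)$. This is a configuration by \eqref{e.sbounds}. In local coordinates,
\[
K=\{f\le0\},\qquad f=x+Br+\kappa t^2 .
\]
Since $|x|\le3n$ on $\square$, we may assume that $Br\le3n$; otherwise $K$ misses the square. Thus $f\le7n$ on $\square$. Let
\[
K^+=\{f\le Br/2+\kappa t^2/2\},\qquad T_l=2^l\sqrt{Br/\kappa},
\]
and let $L$ be minimal with $\kappa T_L^2\ge56n$. For $0\le l\le L$, we have $m\le\kappa T_l\le15\sqrt{c_2}$ and $\kappa^3T_l^4\ge16^lN$. So, by Proposition~\ref{p.tilt}(3), the event
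\[
\Omega=\bigcap_{l=0}^L\Omega(T_l,3\kappa T_l^2)
\]
has $\Q(\Omega^c)\le Ce^{-cN}$. We need to know that the planted path does not attract a thin watermelon.

\begin{lemma}\label{l.screen}
Let $\cF$ be the heaviest family in $K^+$ with the same endpoints as $\Gamma$. If $\Omega$ occurs and $\cF\subset K$, then almost surely $\Gamma=\cF$.
\end{lemma}

\begin{proof}
An \emph{excursion} is an upright path whose endpoints lie in $K\cap\square$ and whose other vertices lie outside $K$. Call it \emph{optimal} if it is the heaviest excursion between its endpoints. We claim that every optimal excursion $\gamma$ satisfies
\begin{equation}\label{e.induct}
f\le\kappa T_l^2/32\quad\text{on }\gamma\cap\{|t|\le T_l/2\},\qquad 0\le l\le L+1 .
\end{equation}
For $l=L+1$ this follows from $f\le7n$. Assume it for $l+1$ and write $T=T_l$, so that $f\le\kappa T^2/8$ on $\gamma\cap\{|t|\le T\}$. Fix $|t_1|\le T/2$ and set $e=\kappa T^2/64$. The set
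\[
\{|t|\le T,\ f=\kappa(t-t_1)^2+e\}
\]
is a line segment in $\cB(T,3\kappa T^2)$. Let $\psi$ be the heaviest path in $\cB(T,6\kappa T^2)$ between its ends. On $\Omega$, the path $\psi$ stays within $3\eta\kappa T^2\le e/2$ of the segment. So $\psi$ avoids $K$, and $f>\kappa T^2/4$ at its ends. Therefore $\gamma\cap\{|t|\le T\}$ begins and ends strictly to the left of $\psi$.

Suppose that $\gamma$ were strictly to the right of $\psi$ at time $t_1$. Then it would have a stretch that joins two vertices of $\psi$ and otherwise lies strictly to the right of $\psi$. This stretch lies in $\cB(T,6\kappa T^2)$, so it is lighter than the corresponding stretch of $\psi$. Substituting the latter would give a heavier excursion. Hence $f\le2e$ on $\gamma$ at time $t_1$, which proves \eqref{e.induct}.

Taking the least $l$ with $|t|\le T_l/2$ in \eqref{e.induct} gives $f\le\max\{Br/32,\kappa t^2/2\}$ on $\gamma$. So optimal excursions lie in $K^+$.

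If $\cF\neq\Gamma$, then the residual network of $\cF$ in $\square$ has a cycle of positive weight. Outside $K$ every arc points forward, so the parts of this cycle outside $K$ are excursions. Replacing each by an optimal excursion gives a closed residual walk of positive weight inside $K^+$. This contradicts the definition of $\cF$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.thin}]
Let $R=\Z^2\setminus K^+$, and let $E$ be the event that $\cF$ exists and lies in $K$. This event contains $\{\Gamma\subset K\}$ and does not depend on the weights in $R$. Let $\cG$ be the intersection of $\Omega$ with the event in Proposition~\ref{p.tilt}(2). On $\cG$, the vertices of $\sigma$ satisfy
\[
x\ge-2m|t|-r\ge-\kappa t^2/2-(2/c_2+1)r>-\kappa t^2/2-Br/2,
\]
so $\sigma\subset R$. On $E\cap\cG$, Lemma~\ref{l.screen} shows that $\sigma$ avoids $\Gamma$. Propositions~\ref{p.tilt}(4) and~\ref{p.probe} then give $W\le Y_{>k}$. Proposition~\ref{p.moment} applies with $\rho=r$, and Lemma~\ref{l.transfer} gives $\P(E)\le Ce^{-cN}+Ce^{-\eta_1N+C\sqrt N}$.
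\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(1)]
Let $H=\max_\Gamma\sx$. By symmetry in the diagonal, $\sqrt2\,\TF(n,k)-S$ is the maximum of $H$ and a random variable with the same law. Proposition~\ref{p.wide} gives $\P(H>Ar)\le Ce^{-cN}$.

Suppose that $H\le-(A+2B+2)r$ and $\Gamma\subset\{\sx\le Ar-2\kappa\st^2\}$. Averaging the two inequalities gives $\Gamma\subset\{\sx\le-(B+1)r-\kappa\st^2\}$. By Proposition~\ref{p.wide}, and Proposition~\ref{p.thin} with $\bar\theta=x_0=0$, we conclude that $\P(H\le-(A+2B+2)r)\le Ce^{-cN}$.

Since $r=\sqrt N\delta$ and $N$ may be any number up to $m_0^4k$, this proves the theorem for $s\le c\sqrt k$. By monotonicity, and after changing the constants, it holds for $s\le C_0\sqrt k$ with any fixed $C_0$.

Now let $s>C_0\sqrt k$ with $C_0$ large. Then $s\delta>S$, so only the upper tail remains. We may assume that $n$ is large, as $\TF(n,k)\le n$. Each path of $\Gamma$ weighs at least $\lambda_k=X^k-X^{k-1}$, because the other paths together weigh at most $X^{k-1}$. By \cite[Theorem 3.3]{BGHH}, except with probability $\exp(-c(s\delta)^3/n^2)\le e^{-cs^2}$, every path from $(1,1)$ to $(n,n)$ that reaches distance $s\delta$ from the diagonal weighs at most $4n-c(s\delta)^2/n=4n-cs^2d$. Each path of $\Gamma$ extends to a path between these corners. So, off this exceptional event, $\TF(n,k)>s\delta$ forces $\lambda_k\le4n-cs^2d\le q_k-cs^2d/2$. This has probability at most $Ce^{-cs^2}$ by Lemma~\ref{l.rigidity}.
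\end{proof}

\section{Not too rigid: the lower bound on fluctuation}\label{s.rigid}

\begin{proof}[Proof of Theorem~\ref{t.main}(2)]
Constants may now depend on $\varepsilon$. We show that $\P(H>Ar)\ge e^{-CN}$ whenever $N$ is large and $md$ is small.

\emph{Step 1: two anchor points.} Let $D\ge4$. By \eqref{e.sbounds}, Proposition~\ref{p.thin} applies with $\bar\theta=Dm$ and $x_0=c_\varepsilon D^2r/4$. Fix $D$ so large that $x_0\ge(D+A+B+1)r$. By Propositions~\ref{p.wide} and~\ref{p.thin}, except with probability $Ce^{-cN}$, some vertex of $\Gamma$ satisfies
\[
(D+A)r+Dm\st-\kappa\st^2<\sx\le Ar-2\kappa\st^2 .
\]
Then $\kappa\st^2+Dm\st+Dr<0$, so $-Dm/\kappa<\st<-\tau$, and consequently $\sx\ge-Cr$. The same holds with $\st$ reversed. The rightmost path of $\Gamma$ runs from $(1,1)$ to $(n,n-k+1)$, so it is present at all times $|\st|\le\varepsilon n$. Hence there is a constant $D_1\ge 2A$ such that, except with probability $Ce^{-cN}$, the watermelon avoids $R=\{\sx>Ar\}$ and its rightmost path visits both of the sets
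\[
U^\pm=\{\tau\le\pm\st\le D_1\tau,\ -D_1r\le\sx\le Ar\}.
\]

\emph{Step 2: three events.} Let $y^-$ and $y^+$ be vertices with $\sx=2Ar$ and $\tau/4\le\pm\st(y^\pm)\le\tau/2$. The \emph{excess} of a path is its weight minus twice its duration. Let $\cF$ be the heaviest family that avoids $R$ and has the same endpoints as $\Gamma$, and let $\gamma_1$ be its rightmost path. Define the following events.
\begin{itemize}
\item[$E_1$:] The path $\gamma_1$ visits $U^-$ and $U^+$, and every path from $U^-$ to $U^+$ that avoids $R$ has excess at most $m^2\tau$.
\item[$E_2$:] The geodesics from each vertex of $U^-$ to $y^-$, and from $y^+$ to each vertex of $U^+$, have excess at least $-D_2m^2\tau$.
\item[$E_3$:] Some path in $R$ from $y^-$ to $y^+$ has excess at least $(2D_2+2)m^2\tau$.
\end{itemize}
A vector with time component $t$ and transversal component $x$ has $2t-x^2/t\le g\le2t$. Apply Lemma~\ref{l.regular} to the box $\{|\st|\le D_1\tau,|\sx|\le D_1r\}$, with $1/(2D_1)$ in place of $\eta$. Together with Step 1, this gives $\P(E_1\cap E_2)\ge1/2$ for a suitable constant $D_2$ and all large $N$.

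To bound $\P(E_3)$, let $l=\lfloor\beta m^{-3}\rfloor$ for a small constant $\beta$, and choose $y^\pm$ so that $y^+-y^-$ is a multiple of $(l,l)$. The number of these steps lies between $\tau/(4l)$ and $N/\beta$. When $m$ is small, $l$ is large. So, by the Tracy--Widom limit \cite{Joh}, the geodesic across one step has excess at least $l^{1/3}$ with probability at least an absolute constant $2c_3$. Since $r\ge Nl^{2/3}$, that geodesic leaves $R$ with probability at most $c_3$. The steps use disjoint weights. With probability at least $c_3^{N/\beta}$, we therefore obtain a path in $R$ of excess at least $\tau l^{-2/3}/4\ge\beta^{-2/3}m^2\tau/4$. For small $\beta$, this gives $\P(E_3)\ge e^{-CN}$.

The event $E_1$ depends only on the weights outside $R$, and $E_3$ only on those in $R$. Both $E_2$ and $E_3$ are increasing. The Harris inequality, applied conditionally on the weights outside $R$, gives $\P(E_1\cap E_2\cap E_3)\ge\P(E_3)/2$.

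\emph{Step 3: the watermelon moves.} On this intersection, pick $z^\pm\in\gamma_1\cap U^\pm$. Let $\psi$ be the stretch of $\gamma_1$ between them. There is a path $\gamma$ from $z^-$ to $z^+$ of excess at least $2m^2\tau$. Let $\gamma\vee\psi$ and $\gamma\wedge\psi$ be the pointwise rightmost and leftmost of the two paths. The second of these avoids $R$, so it is lighter than $\gamma$. Hence
\[
\ell(\gamma\vee\psi)=\ell(\psi)+\ell(\gamma)-\ell(\gamma\wedge\psi)>\ell(\psi).
\]
Also $\gamma\vee\psi$ avoids the other paths of $\cF$. So $\cF$ is not optimal, and $H>Ar$.

This proves the tail bound for $C\le s\le c\sqrt k$. For $k\ge k_0$, smaller $s$ are covered by monotonicity. The upper bound on the variance follows from part (1). For the lower bound, use part (1) to fix $s_1$ with $\P(\TF\le S/\sqrt2+s_1\delta)\ge1/2$. We have just shown that $\P(\TF>S/\sqrt2+(s_1+1)\delta)\ge c$ if $k_0$ is large. Hence $\Var(\TF)\ge c\delta^2/2$.
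\end{proof}

\section{Rank one perturbations and the exponential moment}\label{s.moment}

Here we prove Proposition~\ref{p.moment}. Let $\lambda_j$, $\mu_j$ and $\nu_j$ be the increments in $j$ of $X^j$, $X^j_{\rm row}$ and $X^j_{\rm col}$. Write $|\lambda|=\sum\lambda_j$ and $\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$.

\begin{lemma}\label{l.law}
The vector $\lambda$ has the law of the Laguerre unitary ensemble, with density proportional to $\Delta(\lambda)^2e^{-|\lambda|}$. Given $\lambda$, the vectors $\mu$ and $\nu$ are independent, and $\mu$ has density
\[
a^n\frac{\Delta(\mu)}{\Delta(\lambda)}e^{-a(|\mu|-|\lambda|)}\,\mathbf 1\{\mu_1\ge\lambda_1\ge\dots\ge\mu_n\ge\lambda_n\}.
\]
This is the law of the spectrum of $\operatorname{diag}(\lambda)+a^{-1}ww^*$, where $w$ is a standard complex Gaussian vector. The same holds for $\nu$, with $1-a'$ in place of $a$.
\end{lemma}

\begin{proof}
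By Greene's theorem, the three vectors are RSK shapes. The law of $(\lambda,\nu)$ and its matrix interpretation are given in \cite[Theorem 3.1 and Lemma 4.1]{DW}. The law of $(\lambda,\mu)$ follows by the reflection $\st\mapsto-\st$.

For the independence, recall that RSK maps the array bijectively to two Gelfand--Tsetlin patterns with common shape $\lambda$, and preserves Lebesgue measure. The array has density $e^{-|\lambda|}$, so the patterns are independent given $\lambda$. One pattern is the insertion tableau of the array read by columns, and the other that of the array read by rows. The tableau of a concatenation of words is determined by the tableaux of the factors \cite[Chapters 2 and 4]{Ful}; this extends to real entries by homogeneity and continuity. So $\nu$ is a function of the first pattern and the column, while $\mu$ is a function of the second pattern and the row.
\end{proof}

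The function
\[
Y(q)=q+\sum_i\big[(\mu_i-q)_++(\nu_i-q)_+-2(\lambda_i-q)_+\big]
\]
is $1$-Lipschitz, and $Y(\lambda_j)=Y_j$. We first remove the maximum from $Y_*$.

\begin{lemma}\label{l.max}
We have $\E e^{hY_*}\le2\,\E e^{hY_k}$.
\end{lemma}

\begin{proof}
Condition on $\mu$ and $\nu$, and set $\mu_{n+1}=\nu_{n+1}=0$. By Lemma~\ref{l.law}, the $\lambda_j$ are then independent, with densities proportional to $e^{(a-a')\lambda_j}$ on the intervals
\[
I_j=[\max(\mu_{j+1},\nu_{j+1}),\ \min(\mu_j,\nu_j)].
\]
On $I_j$, the function $Y$ has slope $1$ before $\lambda_j$ and slope $-1$ after it. Between consecutive intervals it is constant. Let $Y^\circ\le Y_k$ be its value at the left end of $I_k$. Then $Y^\circ$ equals $-2\sum_{j\le k}\lambda_j$ plus a function of $\mu$ and $\nu$.

We use the following fact, which is checked by one integration. If $U$ has density proportional to $e^{-\beta u}$ on $[0,L]$, and $V\sim\Exp(\beta)$ is independent of $U$, then $\max\{U,\,2U-L+V\}\sim\Exp(\beta)$. Consider a function that starts at zero and, on each of finitely many successive intervals, rises by an independent amount of this form and then falls at unit speed. By induction on the number of intervals, its maximum is stochastically dominated by $\Exp(\beta)$.

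If $\varsigma=-$, read $Y$ from right to left over $I_{k+1},\dots,I_n$. The rises have parameter $\beta=a-a'\ge4h$ and are independent of $Y^\circ$. If $\varsigma=+$, tilt the conditional law by $e^{hY^\circ}$ and read $Y$ from left to right over $I_k,\dots,I_1$. The rises remain independent and have parameter $\beta=a'-a+2h$. In both cases $\E e^{hY_*}\le\frac\beta{\beta-h}\E e^{hY^\circ}\le2\,\E e^{hY_k}$.
\end{proof}

For complex $z$ with $\Im z>0$, define
\[
F(z)=\sum_i\frac1{z-\lambda_i},\qquad \beta(z)=\sqrt{1-4n/z},\qquad F_0(z)=\frac{1-\beta(z)}2=\int_0^{4n}\frac{dq}{2\pi\chi(q)(z-q)},
\]
using the principal square root. The argument of $\beta^2$ is the angle that $[0,4n]$ subtends at $z$. Hence
\begin{equation}\label{e.angle}
-2\Im F_0=\Im\beta\ge c|\beta|\qquad\text{if }0\le\Re z\le4n\text{ and }\Im z\le8n.
\end{equation}
Write $\|V\|_*=\sup_{j\ge1}j^{-1/2}\|V\|_{L^j}$ for the sub-Gaussian norm. Set
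\[
Z=\sum_i\big[(\mu_i-q_k)_+-(\lambda_i-q_k)_+\big],\qquad
Z_0(a)=\frac na-\frac{q_k}2+\frac1\pi\int_0^{q_k}\arctan\big((2a-1)\chi(q)\big)dq .
\]

\begin{lemma}\label{l.shift}
There is a function $\cE\ge0$ of $\lambda$, with $\|\cE\|_*\le Cd\log(k+1)$, such that for all $a$ with $[a-h,a]\subset[1/4,3/4]$,
\[
\log\E\big[e^{hZ}\mid\lambda\big]\le\int_0^hZ_0(a-u)\,du+h\cE .
\]
\end{lemma}

\begin{proof}
Fix $\lambda$, and write $\E_a$ for the conditional expectation when the row has rate $a$. Both $Z$ and $Z'=|\mu|-Z$ are non-decreasing in $\mu$. The density of $\mu$ on its product of intervals is log-supermodular, and it remains so after tilting by $e^{uZ+u'Z'}$. By the FKG inequality, the tilted mean of $Z$ is non-decreasing in $u'$. The tilt with $u'=u$ just replaces $a$ by $a-u$. Therefore
\[
\frac d{du}\log\E_ae^{uZ}\le\E_{a-u}Z ,
\]
and it suffices to show that $\E_aZ\le Z_0(a)+\cE$ for all $a\in[1/4,3/4]$.

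Let $z=q_k+iy$ and $F_w(z)=\sum|w_i|^2/(z-\lambda_i)$. In the matrix model of Lemma~\ref{l.law}, we have $\prod\frac{z-\mu_i}{z-\lambda_i}=1-F_w/a$ and $|\mu|-|\lambda|=|w|^2/a$. The identity $\int_0^\infty\log\big|\frac{s+iy}{s'+iy}\big|dy=\frac\pi2(|s|-|s'|)$ gives
\begin{equation}\label{e.Z}
Z=\frac{|w|^2}{2a}+\frac1\pi\int_0^\infty\log|1-F_w/a|\,dy .
\end{equation}
The deterministic analogue is
\begin{equation}\label{e.Z0}
Z_0(a)=\frac n{2a}+\frac1\pi\int_0^\infty\log|1-F_0/a|\,dy .
\end{equation}
To see this, note that $\log(1-F_0/a)$ has imaginary part in $(0,\pi)$ and is asymptotic to $-n/(az)$. So it equals $\int\varrho(q)(q-z)^{-1}dq$, where $\pi\varrho$ is the boundary value of its imaginary part. The density $\varrho$ has compact support in $[0,\infty)$ and total mass $n/a$. On $(0,4n)$ we have $F_0=\frac12-\frac i{2\chi}$, so $\varrho=\frac12-\frac1\pi\arctan((2a-1)\chi)$ there. The right side of \eqref{e.Z0} is thus $\int_{q_k}^\infty\varrho=Z_0(a)$.

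Let $e(y)=y^{-1}\min\{1,8n/y\}$. We always have $|\Im F|\le|a-F|$, and for $y\ge8n$ we have $|F|\le n/y\le1/8$. Hence
\[
\E_a|a-F_w|^2=|a-F|^2+|\Im F|/y\le\big(|a-F|+e(y)\big)^2 .
\]
By \eqref{e.angle} and \eqref{e.scales} for $y\le8n$, and by $|F_0|\le1/8$ for larger $y$,
\[
|a-F_0|\ge c\min\big\{1,\sqrt{(kd+y)/n}\big\}.
\]
Jensen's inequality, \eqref{e.Z} and \eqref{e.Z0} now give $\E_aZ\le Z_0(a)+\cE$, where
\[
\cE=\int_0^\infty\log\Big(1+C\big(|F-F_0|+e(y)\big)\max\big\{1,\sqrt{n/(kd+y)}\big\}\Big)dy .
\]
Recall that $\sqrt{n/(kd)}=d$. For $y\le d$, the integrand is at most $\log(d/y)+C(1+y|F-F_0|)$. For $y\ge d$, we use $\log(1+s)\le s$. Lemma~\ref{l.local} and the triangle inequality yield
\[
\|\cE\|_*\le Cd+C\int_d^{kd}\frac dy\,dy+C\int_{kd}^\infty\frac{\sqrt n}{y^{3/2}}\,dy\le Cd\log(k+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.moment}]
We have $Y_k\le Y(q_k)+|\lambda_k-q_k|$. Moreover, $Y(q_k)$ is the sum of $q_k$, $Z$, and the analogue of $Z$ for $\nu$. By Lemmas~\ref{l.law}, \ref{l.max} and~\ref{l.shift},
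\[
\E e^{hY_*}\le2\,\E\big[e^{h|\lambda_k-q_k|+2h\cE}\big]\exp\int_0^h\big(q_k+Z_0(a-u)+Z_0(1-a'-u)\big)du .
\]
Since $hd\le m_0$ is small, Lemma~\ref{l.rigidity} and the bound on $\|\cE\|_*$ show that the expectation is at most $C\exp(Ch^2d^2\log^2(k+1))$. Here $h^2d^2\log^2(k+1)\le Cm^2d^2\sqrt k=C\sqrt N$.

The definition of $Z_0$ gives $q_k+Z_0(a)+Z_0(1-a)=n/a+n/(1-a)$. Comparing with \eqref{e.M}, we obtain
\[
\log\frac{\E e^{hY_*}}M\le C\sqrt N+\int_0^h\big(\Phi(a-u)-\Phi(a'+u)\big)du,\qquad
\Phi(a):=Z_0(a)-\frac{v_1-\frac12}a-\frac{v_2-\frac12}{1-a}.
\]
Let $\omega=\frac12\big(a^{-2}+(1-a)^{-2}\big)=4(1+p^2)/(1-p^2)^2$. Then $a^{-2}=\omega(1-\theta)$ and $(1-a)^{-2}=\omega(1+\theta)$. Differentiating, and using \eqref{e.scales} and \eqref{e.s}, we find that
\[
\Phi'(a)=\omega\cdot\big(\sx(v)-\theta\st(v)-\fs(\theta)\big),\qquad\theta=\theta(a).
\]
For $0\le u\le h$, the slopes $\theta(a-u)$ and $\theta(a'+u)$ are within $4h\le m/2$ of $\bar\theta-\varsigma m$ and $\bar\theta+\varsigma m$ respectively. Also $\omega\ge4\ge d\theta/da$. So the hypothesis gives $\Phi(a-u)-\Phi(a'+u)\le-m\rho$.
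\end{proof}

\section{Constructing the tilted environment}\label{s.tilt}

Here we prove Proposition~\ref{p.tilt}. We build the weights in the quadrant $\{z\le v\}$ from a reversed LPP. Give $v$ weight zero, the vertices $v-ie_1$ weights of rate $\alpha$, the vertices $v-je_2$ weights of rate $1-\alpha'$, and all other vertices of the quadrant weights of rate one, independently. Let $\widehat G(z)$ be the down-left passage time from $v$ to $z$ in these weights. Define
\[
G(z)=\widehat G(0,0)-\widehat G(z),\quad I_z=G(z)-G(z-e_1),\quad J_z=G(z)-G(z-e_2),\quad\xi_z=\min\{I_z,J_z\}.
\]
Then
\begin{equation}\label{e.rec}
G(z)=\max\{G(z-e_1),G(z-e_2)\}+\xi_z .
\end{equation}
The \emph{backward path} from a vertex repeatedly steps to the neighbour that attains this maximum. We call this construction the $(\alpha,\alpha')$-model, and use the following standard facts; see \cite[Section 4]{BCS} and \cite{Sep}.
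\begin{itemize}
\item \emph{Burke property.} If $\alpha=\alpha'$, the $\xi_z$ are independent $\Exp(1)$ variables. Those in $\llbracket1,v_1\rrbracket\times\llbracket1,v_2\rrbracket$, the increments $I_{(i,0)}\sim\Exp(\alpha)$ for $1\le i\le v_1$, and the increments $J_{(0,j)}\sim\Exp(1-\alpha)$ for $1\le j\le v_2$ are jointly independent. The backward paths are the semi-infinite geodesics of slope $\theta(\alpha)$.
\item \emph{Monotonicity.} Raising the reversed weights on the vertical axis lowers every $I_z$ and raises every $J_z$. Raising those on the horizontal axis does the opposite.
\end{itemize}

Under $\Q$, we use the $(a-h,a)$-model on $\{z\le v\}$. On $\{z\ge v+e_1\}$ we use an independent mirror image under $\st\mapsto-\st$, with $1-a'$ in place of $a$. All other weights are independent $\Exp(1)$ variables. The path $\sigma$ consists of the backward path from $v$ and the mirror construction's forward path from $v+e_1$. We describe and verify everything on the past side; the future side is symmetric.

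The weight at $(i,0)$ in the row is $G(i,0)-G(i-1,0)$. To make sense of this for $i>v_1$, extend $G$ to $\llbracket v_1,n\rrbracket\times\llbracket-20n,0\rrbracket$. Use new independent $\Exp(a)$ increments along the bottom of this rectangle, and then apply \eqref{e.rec}. The increments along its left side are reversed weights of rate $1-a$ lying below row $0$. By the Burke property, read in the forward direction, the row weights with $i>v_1$ are independent $\Exp(a)$ variables, independent of the rest of the bordered square. The boundary weight at $(0,j)$ is $J_{(0,j)}$ for $j\le v_2$, and is sampled independently from its $\P$-law for $j>v_2$.

\begin{proof}[Proof of Proposition~\ref{p.tilt}]
(1) By \eqref{e.rec}, $G(v)$ is the passage time from $(0,0)$ to $v$ in the bordered square. Restricted to the rectangle between these two vertices, the $(a-h,a)$-model has density
\[
\Big(\frac{1-a}{1-a+h}\Big)^{v_2}\exp\Big(h\sum_{j=1}^{v_2}J_{(v_1,j)}\Big)=\Big(\frac{1-a}{1-a+h}\Big)^{v_2}\exp\Big(hG(v)-h\sum_{i=1}^{v_1}I_{(i,0)}\Big)
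\]
with respect to the $(a-h,a-h)$-model. In the latter model the Burke property applies. The factor $\exp(-h\sum I_{(i,0)})$ changes the rate of the row from $a-h$ to $a$, and contributes the constant $((a-h)/a)^{v_1}$. Multiplying by the mirror expression gives the density $M^{-1}e^{hW}$, with $M$ as in \eqref{e.M}. The same comparison on larger rectangles shows that any finite set of weights has a joint density.

(2) Couple the $(a-h,a)$-model with the $(a-h,a-h)$- and $(a,a)$-models by rescaling the reversed weights on the axes. By monotonicity, each of its backward paths lies between the backward paths from the same vertex in the other two models. These are semi-infinite geodesics whose slopes are within $4h\le\eta m/2$ of $\bar\theta-\varsigma m$. For $T=2^l\tau$, such a geodesic strays by $\eta mT/5$ in its first $T$ steps with probability at most $Ce^{-c2^lN}$. Summing over $l\ge0$ proves (2).

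(3) We may assume that $w^3/T^2$ is large. Let $L=\lceil20w\rceil$ and $u_0=v-Le_2$, so that $x(u_0)\ge15w$. Let $u_0,u_1,\dots$ be the backward path from $u_0$. By the comparison in (2) and $mT\le w$, it stays in $\{x\ge10w\}$ down to time $-T-1$, except with probability $Ce^{-cw^3/T^2}$.

Call $z$ \emph{far} if the reversed geodesic from $v$ to $z$ passes through $u_0-e_2$. We claim that no vertex at or to the left of $u_i-e_1$ on its anti-diagonal is far. This is clear for $i=0$. A vertex off the axes is far exactly when its predecessor on the reversed geodesic is far. So the induction step is immediate, except for the vertex $u_i-e_1-e_2$ when $u_{i+1}=u_i-e_2$. In that case $\widehat G(u_i-e_1)>\widehat G(u_i-e_2)$, so its predecessor is $u_i-e_1$, which is not far. This proves the claim.

Now lower the reversed weights at $v-je_2$, for $j>L$, by rescaling them to have rate $1-a+h$. This does not change $\widehat G$ at vertices that are not far. So, except with probability $Ce^{-cw^3/T^2}$, it does not change the weights $\xi$ in $\cB(T,2w)$. The modified model differs from the $(a-h,a-h)$-model only in the rates of $L$ variables. Its density with respect to that model has second moment at most $e^{Ch^2L}$. Making the same change on the future side and applying the Cauchy--Schwarz inequality, we get
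\[
\Q\big(\Omega(T,w)^c\big)\le Ce^{-cw^3/T^2}+e^{Ch^2w}\,\P\big(\Omega(T,w)^c\big)^{1/2}.
\]
Since $h^2w\le\eta_1^2w^3/T^2$, Lemma~\ref{l.regular} gives (3), provided that $\eta_1$ is small enough in terms of $\eta$.

(4) Let $\widetilde\sigma$ be the modified path. By \eqref{e.below}, it enters $\square$ from a vertex $(i,0)$ and leaves through the right side. So it agrees in $\square$ with a probe. Let $G'$ be the mirror counterpart of $G$, so that $W=G(v)+G'(v+e_1)$. Pick distant vertices $y^-$ and $y^+$ of $\sigma$, in the past and the future. The maximum in \eqref{e.rec} is attained along $\sigma$. Hence
\[
W+\ell(\gamma)-\ell(\sigma_T)=G(y^-)+\ell\big(\widetilde\sigma\text{ strictly between }y^-\text{ and }y^+\big)+G'(y^+).
\]
By \eqref{e.rec} again, the sum of $G(y^-)$ and the weights $\xi$ on $\widetilde\sigma$ after $y^-$, up to and including $(i,0)$, is at most $G(i,0)$. This is exactly the weight that the probe collects in the row. The same argument applies to the column, and (4) follows.
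\end{proof}

\appendix
\section{Estimates for the Laguerre unitary ensemble}\label{a.LUE}

We keep the notation of Section~\ref{s.moment}. Estimates of this kind are well known, and the argument follows \cite{BMP}. We include proofs because we need uniformity in $k$ with no factors of $\log n$.

\begin{lemma}\label{l.local}
For $z=q+iy$ with $0\le q\le4n$ and $y>0$, we have $\|F(z)-F_0(z)\|_*\le Cy^{-1}\min\{1,\sqrt{n/y}\}$.
\end{lemma}

\begin{proof}
Let $\Pi=F^2-F+n/z=(F-F_0)(F-F_0-\beta)$ and $V_i=\lambda_i/(z-\lambda_i)$. The density $\mathsf p$ of $\lambda$ satisfies $\sum_i\partial_i(V_i\mathsf p)=z\Pi\,\mathsf p$, and $V_i$ vanishes at $\lambda_i=0$. Integrate by parts against $\Pi^{j-1}\overline\Pi{}^{\,j}$. We have $|V_i|\le|z|/y$ and $\partial_i\Pi=(2F-1)(z-\lambda_i)^{-2}$, while $\sum|z-\lambda_i|^{-2}=|\Im F|/y$. Therefore
\begin{equation}\label{e.loop}
\E|\Pi|^{2j}\le2jy^{-2}\,\E\big[|\Pi|^{2j-2}\,|2F-1|\,|\Im F|\big].
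\end{equation}
Now $|2F-1||\Im F|\le\frac12|2F-1|^2\le2|\Pi|+\frac12|\beta|^2$. By H\"older's inequality,
\[
\|\Pi\|_{L^{2j}}\le4j/y^2+\sqrt j\,|\beta|/y .
\]
Suppose that $y\le8n$. Since $\Im F<0$, \eqref{e.angle} gives $|F-F_0-\beta|\ge\frac12\Im\beta\ge c|\beta|$. So $|\Pi|\ge c|F-F_0|(|\beta|+|F-F_0|)$. Use $|F-F_0|\le C|\Pi|/|\beta|$ if $|\beta|\ge\sqrt j/y$, and $|F-F_0|\le C|\Pi|^{1/2}$ otherwise. In both cases $\|F-F_0\|_{L^{2j}}\le C\sqrt j/y$.

If $y>8n$, then $|F|,|F_0|\le n/y\le1/8$, so $|\Pi|\ge\frac34|F-F_0|$. In this case \eqref{e.loop} gives $\|\Pi\|_{L^{2j}}^2\le4jn/y^3$.
\end{proof}

\begin{lemma}\label{l.rigidity}
For $1\le k\le n$ and $s\ge0$,
\[
\P\big(|\lambda_k-q_k|>sd\big)\le C\exp\big(-c\min\{s,\ s^2/\log^2(k+1)\}\big).
\]
\end{lemma}

\begin{proof}
Let $\cN(q)=\#\{i:\lambda_i>q\}$ and $\cN_0(q)=\int_q^{4n}(2\pi\chi)^{-1}$. Fix $q\in[0,4n)$ and put $D=4n-q$, so that $\cN_0(q)\asymp D^{3/2}n^{-1/2}$. The argument principle gives
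\[
\pi\big(\cN(q)-\cN(4n)\big)=\int_0^D\Re\big(F(4n+iy)-F(q+iy)\big)dy-\int_q^{4n}\Im F(u+iD)\,du .
\]
The same formula with $F_0$ gives $\pi\cN_0(q)$. Let $y_0=D/(2+\cN_0(q))^2$. For the Stieltjes transform $F$ of any finite positive measure,
\[
\Big|\int_0^{y_0}\Re F(u+iy)\,dy-y_0\Re F(u+iy_0)\Big|\le Cy_0|\Im F(u+iy_0)|,
\]
because $|\arctan(1/x)-x/(1+x^2)|\le C/(1+x^2)$.

For $u\in\{q,4n\}$ we have $y_0|\beta(u+iy_0)|\le C$. Indeed, if $u\ge2n$, use $|\beta|^2\le D/n$. If $u<2n$, use $|\beta|^2\le2D/y_0$ and $\cN_0(q)\asymp D$. Subtracting the two formulas and applying Lemma~\ref{l.local}, we obtain
\begin{equation}\label{e.count}
\|\cN(q)-\cN(4n)-\cN_0(q)\|_*\le C\log(2+\cN_0(q)).
\end{equation}

Next let $y=(s/4)^{2/3}n^{1/3}$. The number of $\lambda_i$ in $[4n,4n+y]$ is at most
\[
2y|\Im F(4n+iy)|\le2y|F-F_0|+s/8 .
\]
By Lemma~\ref{l.local} and the upper tail bound for $\lambda_1=X^1$, we get $\P(\cN(4n)\ge s)\le Ce^{-cs}$ for $s\le n$, and hence for all $s$.

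The function $\cN_0$ is convex, with $\cN_0(q_k)=k$ and $\cN_0(4n)=0$. By \eqref{e.scales}, therefore, $|\cN_0(q)-k|\ge c|q-q_k|/d$ on $[0,4n]$.

If $\lambda_k<q=q_k-sd$, then $\cN(q)-\cN(4n)<k$, and \eqref{e.count} gives the required bound. If $\lambda_k>q=q_k+sd$ and $q<4n$, then $\cN(q)\ge k$. So either $\cN(4n)$ or the variable in \eqref{e.count} is at least $cs$, and the bound follows again. By monotonicity it extends to $sd\le2(4n-q_k)$. For larger $s$ we have $s\ge ck$, and $\lambda_k>q_k+sd$ implies $\lambda_1>4n+sd/2$. This has probability at most $Ce^{-cs}$.
\end{proof}

\end{document}
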